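\documentclass[runningheads]{llncs}
\usepackage{amsmath,amssymb}
\def\F{{\bf F}}
\def\Z{{\bf Z}}
\def\Q{{\bf Q}}
\def\Pr{{\bf P}}
\def\PSL{{\rm PSL}}
\def\PGL{{\rm PGL}}
\def\Aut{{\rm Aut}}
\def\ord{{\rm ord}}
\def\Eb{\overline{E}}
\def\Qed{~~$\diamondsuit$}
\begin{document}

\title{Weierstrass points and special divisors\\
on the Hurwitz curves of genus $14$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{The Hurwitz curves of genus $14$}
\institute{}
\maketitle

\begin{abstract}
The automorphism groups of the Hurwitz curves of genus $3$ and $7$
act transitively on Weierstrass points. Magaard and V\"olklein proved
that this fails for all Hurwitz curves of genus greater than~$14$,
and left open the three curves of genus~$14$. We settle this case.
Each of the three curves has $2730$ Weierstrass points, all of
weight~$1$, in orbits of sizes $546$, $1092$, $1092$.
The proof uses a prime above~$13$ at which the curve reduces to a line
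with $14$ elliptic tails. We determine the limit of the canonical
series on a tail, and find that the Weierstrass points specialize,
thirteen at a time, to the points of order $2$ and~$13$.
The same reduction shows that these curves have no linear series with
negative Brill--Noether number; in particular their gonality is~$8$.
We end with two curves, of genus $6$ and~$8$, to which the argument
also applies.
\end{abstract}

\section{Introduction}

\subsection{Review: Weierstrass points and Hurwitz curves}

Let $X$ be a smooth projective curve of genus $g\geq 2$ over an
algebraically closed field of characteristic zero. At a point $P$, let
$a_0<a_1<\cdots<a_{g-1}$ be the orders of vanishing of the holomorphic
differentials. The {\em weight}\/ of $P$ is $\sum_i(a_i-i)$, and $P$ is a
{\em Weierstrass point}\/ if its weight is positive. The weight is the
order of vanishing of the Wronskian of a basis of $H^0(X,\Omega^1)$,
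so the weights add up to $g^3-g$.

The group $\Aut(X)$ permutes the Weierstrass points, and one would like
to know for which curves it does so transitively; see \cite{LS} for this
problem. The natural candidates are the {\em Hurwitz curves}, for which
$|\Aut(X)|$ has its largest possible value $84(g-1)$. These are the
Galois covers $t:X\to\Pr^1$ branched at three points with indices
$2,3,7$. We put these points at $t=0,1,\infty$ respectively.

The three smallest genera of Hurwitz curves are $3$, $7$ and~$14$.
In genus~$3$ we have the Klein quartic, whose $24$ Weierstrass points
form one orbit. In genus~$7$ we have the Fricke--Macbeath curve, with
one orbit of $168$ Weierstrass points of weight~$2$. Magaard and
V\"olklein \cite{MV} proved that the action is not transitive for any
Hurwitz curve of genus $g>14$. They left the case $g=14$ undecided,
and we know of no later solution.

There are three Hurwitz curves of genus~$14$, each with automorphism
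group $G=\PSL_2(\F_{13})$ of order $1092$ \cite{Macbeath}. They are the
Shimura curves of the $(2,3,7)$ triangle group whose levels are the
three primes above $13$ in $K=\Q(\cos 2\pi/7)$ \cite{Shimura}.
They form one Galois orbit, and each has field of moduli~$K$
\cite{Streit}. Counting does not decide transitivity for these curves.
The total weight is $14^3-14=2730=5\cdot 546$, so the $546$ points
above $t=0$ could each have weight~$5$. We show that they have
weight~$1$, as does every other Weierstrass point.

In section~2 we construct one of the three curves over a $13$-adic
field, together with its semistable reduction, and then locate the
reductions of its Weierstrass points. The shape of the reduction is
not new. It belongs to the theory of three-point covers with bad
reduction due to Raynaud \cite{Raynaud} and Wewers \cite{Wewers}, which
Bouw and Wewers \cite{BW} applied to the groups ${\rm SL}_2(\F_p)$.
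Our Proposition~1 is an explicit instance of Wewers' lifting
construction; we prove it because we need coordinates on the tails.
The study of Weierstrass points of modular curves at a bad prime goes
back to Ogg \cite{Ogg}, and the use of rational curves with elliptic
tails is due to Eisenbud and Harris \cite{EH1,EH2}. In residue
characteristic zero the Weierstrass points of such a degeneration tend
to distinct $g$-torsion points of the tails. In our case this is false,
and the main step is to find the correct limit of the canonical series.

In section~3 we use the same reduction to show that the three curves
have only those linear series $g^r_d$ that exist on a general curve of
genus~$14$. In the final section we replace $13$ by $7$ and by~$5$.
We do not attempt the classification of all curves with a transitive
action.

\section{The Weierstrass points}

\subsection{Preliminaries}

Let $k=\overline{\F}_{13}$, and let $R$ be the ring of integers of a
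finite extension $F$ of the fraction field of $W(k)$. We enlarge $F$
whenever convenient, and points of a curve over~$F$ are taken over
$\overline F$. A bar denotes reduction to~$k$.

Let $E$ be the elliptic curve $y^2=x^3+1$ over $R$, with origin $O$
and local parameter $z=x/y$ at~$O$. The group $\mu_6$ acts on $E$ by
$(x,y)\mapsto(\zeta^{-2}x,\zeta^{-3}y)$, so that $z\mapsto\zeta z$.
The prime $13$ splits in ${\rm End}(E)=\Z[\mu_6]$, so $\Eb$ is ordinary.
Let $\pi$ be an endomorphism of degree $13$ whose reduction is
inseparable. Then $\bar\pi$ is the Frobenius map followed by an
automorphism, and all points of $U=\ker\pi$ reduce to~$O$.
The group $B=U\rtimes\mu_6$, of order~$78$, acts on $E$ with quotient map
$$
t=y^2\circ\pi .
$$
This map is branched at $t=0,1,\infty$ with indices $2,3,6$.
We shall change the last index from $6$ to $7$ by altering the cover
over a small disc around $t=\infty$.

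On the formal group we have
$$
z\circ\pi=bz+cz^{13}+13z^2h(z),\qquad h\in\Z_{13}[[z]],
$$
where $b/13$ and $c$ are units. Choose $\varpi\in R$ with
$\varpi^{12}=-b/c$, and put
$$
w=z/\varpi,\qquad s=c^6\varpi^{78}\,t .
$$
Then $(z\circ\pi)/c\varpi^{13}$ is an integral power series in $w$ that
reduces to $w^{13}-w$, while $|z\circ\pi|=|z|^{13}$ for
$|\varpi|<|z|<1$. Since $y^2=z^{-6}(1+\cdots)$, the preimage of the
disc $|s|\geq1$ is the disc $|w|\leq 1$, and on it the cover reduces to
\begin{equation}\label{eq:AS}
1/s=(w^{13}-w)^6 .
\end{equation}
The group $B$ acts on this reduction by the maps $w\mapsto\zeta w+a$
with $\zeta^6=1$ and $a\in\F_{13}$. This identifies $B$ with the
stabilizer of $\infty$ in~$G$.

The preimage of the open disc $|s|<1$ is
$E^\circ=E\setminus\{|w|\leq1\}$. It is the union of the affinoid
$E^{\rm aff}$ of points that do not reduce to~$O$ and the annulus
$A=\{|\varpi|<|z|<1\}$.

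\medskip
{\bf Proposition 1.}
{\em
There is a Hurwitz curve $X/F$ of genus $14$ with a $G$-equivariant
semistable model over $R$ having the following properties.

i) The special fibre consists of a line $S$, on which $G$ acts in the
standard way, and $14$ copies of $\Eb$, attached at their origins to
the points of $\Pr^1(\F_{13})\subset S$.

ii) The points of $X$ that specialize to the tail at $\infty$ form a
rigid space isomorphic with $E^\circ$, compatibly with $t$ and with the
action of~$B$. Those that specialize to the node form the annulus~$A$.
}

\medskip
{\em Proof}\/:
Let $\xi$ be the coordinate on $S=\Pr^1_k$, and put
$$
v=\xi^{13}-\xi,\qquad J=\frac{(v^{12}+1)^7}{v^{78}}=v^6(1+v^{-12})^7 .
$$
We have $v^{12}+1=(\xi^{169}-\xi)/v$. Thus $J$ has zeros of order $7$ at
the $156$ points of $\F_{169}\setminus\F_{13}$, and poles of order $78$
at the points of $\Pr^1(\F_{13})$. This divisor is $G$-invariant and
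$G$ is perfect, so $J$ is $G$-invariant. As its degree is $1092$, it is
the quotient map $S\to S/G$. It has no further ramification, because
the fixed points of nontrivial elements of $G$ lie in
$\Pr^1(\F_{169})$.

Near $\xi=\infty$ the cover $1/s=J$ agrees with (\ref{eq:AS}). Indeed,
put
$$
\epsilon=v\bigl((1+v^{-12})^{7/6}-1\bigr)\in v^{-11}k[[v^{-12}]],
\qquad
w=\xi-\sum_{i\geq0}\epsilon^{13^i}.
$$
Then $w^{13}-w=v+\epsilon$, so $(w^{13}-w)^6=J$. The substitution
$\xi\mapsto\zeta\xi+a$ multiplies $v$ and $\epsilon$ by~$\zeta$, and so
takes $w$ to $\zeta w+a$. We obtain a $B$-equivariant isomorphism
\begin{equation}\label{eq:glue}
k((1/w))\cong k((1/\xi))
\end{equation}
of extensions of $k((s))$.

We now apply formal patching \cite[\S3.2]{Harbater} in the following
form. Let $R_1=R[[s]]$, and let $R_2$ and $R_0$ be the $13$-adic
completions of $R[1/s]$ and $R[[s]][1/s]$. Then a finite locally free
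algebra with $G$-action on the projective $s$-line over $R$ is
equivalent to a pair of such algebras over $R_1$ and $R_2$, together
with an isomorphism between them over~$R_0$.

Over $R_1$ we take the normalization ${\cal N}$ of the $s$-line in the
function field of~$E$, base change it to $R_1$, and induce from $B$
to~$G$. Over $R_2$ we take a lift of the tame $G$-cover
$J:S\setminus\Pr^1(\F_{13})\to{\bf A}^1_k$, branched only along $1/s=0$.
To construct it, pull back by $J=r^7$ and normalize. This gives an
\'etale $G$-cover of the affine $r$-line with a compatible action of
$\mu_7$. Lift this \'etale cover with its group action, and divide
by~$\mu_7$.

The ring $R_0$ is a complete discrete valuation ring with residue field
$k((s))$. Over it both covers are \'etale, and by (\ref{eq:glue}) their
reductions are isomorphic. So the covers are isomorphic over $R_0$,
and they patch to a normal $G$-cover ${\cal X}$ of the $s$-line
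over~$R$. Its generic fibre $X$ is geometrically connected, because the
special fibre over $R_2$ is smooth and connected. The map $t$ on $X$ is
branched at $0$ and $1$ with indices $2$ and~$3$, at $\infty$ with
index~$7$, and nowhere else. Hence $2g-2=1092/42=26$.

Finally, the blow-up of $E$ at the ideal $(z,\varpi)$ at the origin is
a semistable model whose special fibre is $\Eb$ together with the
$w$-line. It maps to ${\cal N}$, contracting $\Eb$ to the point above
$s=0$, and this map is an isomorphism elsewhere. By construction
${\cal X}$ has the same completed local ring as ${\cal N}$ at each of
its $14$ closed points above $s=0$. Making the same modification at
these points gives the required model.\Qed

\medskip
Let $C$ be a component of the special fibre, and let $\eta\neq0$ be a
holomorphic differential on~$X$. Some scalar multiple of $\eta$ is
integral along $C$ and has nonzero restriction $\eta_C$ to~$C$.
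The differential $\eta_C$ is regular away from the nodes, and its order
at any other point is the number of zeros of $\eta$ that specialize to
that point. As $\eta$ runs through a subspace of $H^0(X,\Omega^1)$, these
restrictions, together with zero, form a $k$-vector space of the same
dimension. We write $V_C$ for the space obtained from all of
$H^0(X,\Omega^1)$.

From now on $\Eb$ denotes the tail at~$\infty$. Let $L(nO)$ be the
space of functions on $\Eb$ with a pole of order at most $n$ at $O$
and no other pole.

\medskip
{\bf Proposition 2.}
{\em
i) The space $V_S$ is spanned by $d\xi$ and the forms
$d\xi/(\xi-a)^2$ with $a\in\F_{13}$.

ii) $V_{\Eb}=\bigl(L(13\,O)\oplus k\,x^{13}\bigr)\,dx/y$.
}

\medskip
{\em Proof}\/:
i) Expand $\eta=\sum_n c_nz^n\,dz/z$ on the annulus~$A$. Let $n_1$ be
the least $n$ that maximizes $|c_n|$, and let $n_2$ be the greatest $n$
that maximizes $|c_n\varpi^n|$. Then $n_2\leq n_1$. The local
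parameters at the node are $z$ on $\Eb$ and $1/w$ on~$S$, so
$\ord_O\,\eta_{\Eb}=n_1-1$ and $\ord_\infty\,\eta_S=-n_2-1$. Hence
\begin{equation}\label{eq:node}
\ord_O\,\eta_{\Eb}+\ord_\infty\,\eta_S\geq-2 .
\end{equation}
The form $\eta_{\Eb}$ has degree zero and is regular away from~$O$, so
$\ord_O\,\eta_{\Eb}\leq0$. Thus $\eta_S$ has at most a double pole
at~$\infty$.

Moreover $c_0=0$. This holds for every form $f(x,y)\,dx/y$ with $f$ a
polynomial, by the residue theorem on~$E$, and $\eta$ is a limit of such
forms on each affinoid in~$E^\circ$. So $\eta_S$ has no residue
at~$\infty$. By $G$-equivariance the same statements hold at all $14$
nodes. The forms on $S$ satisfying these conditions are the linear
combinations of the $14$ forms listed. Since $\dim V_S=14$, this
proves~(i).

ii) Let $V'\subset V_S$ be the $13$-dimensional span of $d\xi$ and the
forms $d\xi/(\xi-a)^2$ with $a\neq0$. We claim that every nonzero
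member of $V'$ has order at most $11$ at~$\infty$. This is clear if it
involves~$d\xi$. Otherwise it is
$$
\sum_{a\neq0}\frac{\gamma_a\,d\xi}{(\xi-a)^2}
=\sum_{j\geq0}(j+1)\Bigl(\sum_{a\neq0}\gamma_aa^j\Bigr)\xi^{-j-2}\,d\xi,
$$
where $\xi^{-j-2}d\xi$ has order $j$ at~$\infty$. For $0\leq j\leq11$
the factor $j+1$ is nonzero in~$k$, and by Vandermonde the twelve inner
sums cannot all vanish. This proves the claim.

Lift a basis of $V'$ to holomorphic differentials on~$X$. Every nonzero
$\eta$ in their span has $\eta_S\in V'$, and so
$\ord_O\,\eta_{\Eb}\geq-13$ by (\ref{eq:node}). Since $L(13\,O)$ has
dimension~$13$, it follows that $V_{\Eb}$ contains $L(13\,O)\,dx/y$.

To find the remaining form we use the group~$U$. It acts freely on $X$,
because point stabilizers in $G$ have order $1$, $2$, $3$ or~$7$.
So $X/U$ has genus~$2$, and the $U$-invariant holomorphic differentials
form a space of dimension~$2$. On $E^{\rm aff}$ such a differential is
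$(f\circ\pi)\,dx/y$ with $f$ holomorphic on $E^{\rm aff}$. After scaling,
its reduction is $(\bar f\circ\bar\pi)\,dx/y$ with $\bar f\neq0$ regular
away from~$O$. The order of the pole of this reduction at $O$ equals
the number of its zeros, which is at most $2g-2=26$. But this order is
$13$ times the order of the pole of~$\bar f$. Hence
$\bar f\in L(2\,O)$, and by dimension every element of $L(2\,O)$ occurs.
Taking $\bar f=x$, we find $x^{13}dx/y\in V_{\Eb}$. As $x^{13}$ has a
pole of order~$26$, we have accounted for all $14$ dimensions.\Qed

\subsection{Computation of the weights}

{\bf Theorem 1.}
{\em
A Hurwitz curve of genus $14$ has exactly $2730$ Weierstrass points.
Each has weight~$1$, that is, gap sequence $1,2,\ldots,13,15$.
They form three orbits under the automorphism group: the $546$ fixed
points of involutions, and two orbits of size $1092$.
}

\medskip
{\em Proof}\/:
The three curves are Galois conjugate, so it is enough to treat the
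curve $X$ of Proposition~1.

Call a point $Q\neq O$ of $\Eb$ {\em special}\/ if some nonzero function
in $L(13\,O)\oplus k\,x^{13}$ vanishes to order at least $14$ at~$Q$.
This space contains
$$
\phi_Q=(x-x(Q))^{13}=x^{13}-x(Q)^{13},
$$
which is not in $L(13\,O)$. There are three cases.
\begin{itemize}
\item
If $2Q=O$ then $\phi_Q$ vanishes to order $26$ at~$Q$, so $Q$ is special.
\item
If $13Q=O$ then $L(13\,O)$ contains a function with divisor
$13(Q)-13(O)$. It is independent of $\phi_Q$, which also vanishes to
order~$13$. Some nonzero combination of the two vanishes to higher
order, so $Q$ is special.
\item
Otherwise no nonzero function in $L(13\,O)$ vanishes to order $13$
at~$Q$. The orders of vanishing in $L(13\,O)$ are then $0,1,\ldots,12$,
and $\phi_Q$ has order exactly~$13$. So $Q$ is not special.
\end{itemize}
Since $\Eb$ is ordinary, there are $3+12=15$ special points.

Let $Q$ be special and let $D_Q\subset X$ be its residue disc. We show
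that $D_Q$ contains a Weierstrass point. As a coordinate $T$ on $D_Q$
take $y$ if $2Q=O$, and $x-x_0$ for a suitable $x_0\in R$ otherwise.
Choose a basis $\eta_0,\ldots,\eta_{13}$ of $H^0(X,\Omega^1)$ that
reduces to a basis of $V_{\Eb}$, and write $\eta_j=g_j(T)\,dT$ with
$g_j\in R[[T]]$. The Weierstrass points in $D_Q$ are the zeros of
$$
W=\det\Bigl(\frac1{i!}\,\frac{d^ig_j}{dT^i}\Bigr)_{0\leq i,j\leq13}
\in R[[T]] .
$$
Its reduction $\overline W$ is the Wronskian of the $\bar g_j$ formed
with Hasse derivatives, as in \cite{SV}. It is therefore the expansion
of a rational function on~$\Eb$. At a point $Q'\neq O$ where
$T-T(Q')$ is a local parameter, the value of this function is the
determinant of the first $14$ Taylor coefficients of the~$\bar g_j$.
By Proposition~2(ii), that value is zero if and only if $Q'$ is special.
Hence $\overline W\neq0$ and $\overline W(0)=0$. By the Weierstrass
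preparation theorem, $W$ has a zero in~$D_Q$.

The group $U$ acts freely on $X$ and trivially on~$\Eb$. It therefore
preserves $D_Q$, which must contain at least $13$ distinct Weierstrass
points. There are $15$ such discs on each of the $14$ tails, so $X$ has
at least
$$
14\cdot15\cdot13=2730
$$
distinct Weierstrass points. This is the total weight. So there are no
others, every weight is~$1$, and the Weierstrass points in each $D_Q$
form a single $U$-orbit.

It follows that the $G$-orbits of Weierstrass points correspond to the
$\mu_6$-orbits of special points. The three points of order~$2$ form
one orbit, and the twelve points of order~$13$ form two orbits of
size~$6$. Multiplying by $14\cdot13$ gives the sizes $546$, $1092$,
$1092$. The only $G$-orbit of size $546$ is the fibre above $t=0$.\Qed

\subsection{Application: transitivity, and the two free orbits}

{\bf Corollary to Theorem 1.}
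{\em
i) The automorphism group of a Hurwitz curve is transitive on
Weierstrass points if and only if the curve is the Klein quartic or the
Fricke--Macbeath curve.

ii) Let $t_1,t_2$ be the values of $t$ on the two free orbits of
Weierstrass points of a Hurwitz curve of genus~$14$. Then
$(t-t_1)(t-t_2)$ lies in $K[t]$, and it is congruent to $t^2+3t+7$
modulo a prime above~$13$. In particular it is irreducible over~$K$.
}

\medskip
{\em Proof}\/:
i) Combine Theorem~1 with the known cases $g=3,7$ and the theorem of
\cite{MV} for $g>14$.

ii) The polynomial is determined by the curve, so its coefficients lie
in the field of moduli~$K$. We may again take the curve to be~$X$.
The function $t$ reduces on $\Eb$ to $(y^2)^{13}$. So $t_1,t_2$ reduce
to the $13$th powers of the two values of $y^2$ at the points of
order~$13$.

Let $\sigma$ be the automorphism $(x,y)\mapsto(9x,y)$ of~$\Eb$, which has
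order~$3$. The endomorphism $3-\sigma$ has degree~$13$ and multiplies
$dx/y$ by $3-9\neq0$. Its kernel is therefore $\Eb[13](k)$, and a point
$Q$ of order $13$ satisfies $x(3Q)=9x(Q)$. With $u=x(Q)^3$ we have
$$
\frac{x(2Q)}{x(Q)}=\frac{u-8}{4(u+1)},\qquad
\frac{x(3Q)}{x(Q)}=\frac{u^3-96u^2+48u+64}{9u(u+4)^2},
$$
so in characteristic $13$ the condition becomes $(u+3)(u^2+5u+11)=0$.
If $u=-3$ then $x(2Q)=3x(Q)$, so $2Q=\pm\sigma^2Q$. This is impossible,
because the endomorphisms $2\mp\sigma^2$ have degrees $7$ and~$3$.
Hence $u^2+5u+11=0$, and $y^2=u+1$ is a root of $t^2+3t+7$.
The discriminant of this polynomial is~$7$, which is not a square
mod~$13$. So it is irreducible over $\F_{13}$, and the $13$th power map
exchanges its roots. Since $13$ splits completely in~$K$, the last
assertion follows.\Qed

\section{Special divisors}

A general curve of genus $g$ carries a linear series $g^r_d$ if and only
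if the Brill--Noether number
$$
\rho=g-(r+1)(g-d+r)=(r+1)(d-r)-rg
$$
is nonnegative. A curve with many automorphisms often has further
series, for instance those pulled back from its quotients. The curves
of Theorem~1 do not. The proof is the cusp count of Eisenbud and Harris
\cite{EH0,EH1}. That count needs a nonzero Wronskian, which we must
check in characteristic~$13$.

\medskip
{\bf Theorem 2.}
{\em
A Hurwitz curve of genus $14$ has no $g^r_d$ with $\rho<0$.
In particular its gonality is $8$ and its Clifford index is~$6$.
}

\medskip
{\em Proof}\/:
Suppose $X$ has a $g^r_d$. By Serre duality we may assume $d\leq13$,
and we may assume $r\geq1$. Enlarge $F$ so that the series is defined
over it, and resolve the nodes of our model. This inserts a chain of
rational curves between $S$ and each tail, and gives a regular model
whose special fibre is of compact type.

We use the basic fact about limit linear series (\cite[\S2]{EH1}; see
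\cite{Osserman} for arbitrary characteristic). The series induces a
$g^r_d$ on each component. If $a_0<\cdots<a_r$ and $a'_0<\cdots<a'_r$
are the vanishing sequences on the two branches at a node, then
$a_i+a'_{r-i}\geq d$ for all~$i$.

For the vanishing sequences at two distinct points of one component
the opposite inequality $a_i+a'_{r-i}\leq d$ holds. So the inequality
at the nodes passes along each chain, and holds between $S$ and each
tail. On an elliptic curve the sections that vanish to order at least
$d-1$ at a point form a space of dimension at most~$1$. Thus
$a'_{r-1}\leq d-2$ on each tail. The series on $S$ is therefore an
$(r+1)$-dimensional space $V$ of polynomials in $\xi$, of degree at
most~$d$, with $a_1\geq2$ at every point of $\Pr^1(\F_{13})$.
At each of these points $\sum_i(a_i-i)\geq r$.

If the Wronskian of $V$ is nonzero, it is a binary form of degree
$(r+1)(d-r)$ that vanishes to order at least $r$ at $14$ points.
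Hence $(r+1)(d-r)\geq14r$, that is, $\rho\geq0$.

If the Wronskian is zero, then a basis of $V$ is linearly dependent over
$k(\xi^{13})$. Up to scaling, the only such dependence among
$1,\xi,\ldots,\xi^{13}$ is the one between $1$ and $\xi^{13}$. Its two
coefficients are independent over~$k$, so $V$ contains both $1$ and
$\xi^{13}$. Since $1\in V$, the condition $a_1\geq2$ says that
$f'(a)=0$ for all $f\in V$ and all $a\in\F_{13}$. But $\deg f'\leq11$,
so $f'=0$. Thus $V$ is spanned by $1$ and $\xi^{13}$, so $(r,d)=(1,13)$
and again $\rho\geq0$.

For $d\leq13$ and $r\geq1$, the inequality $\rho\geq0$ allows only
$r=1$ with $d\geq8$, and $r=2$ with $d\geq12$. Every curve of genus $14$
has a $g^1_8$, so the last assertion follows.\Qed

\section{Two curves of genus $6$ and $8$}

The construction used the fact that the stabilizer of $\infty$ in
$\PSL_2(\F_{13})$ also acts on an elliptic curve, by translations and
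automorphisms. The same is true for $\PGL_2(\F_7)$ and $\PGL_2(\F_5)$.
In each row of the following table the stabilizer is
$B=\F_p\rtimes\mu_m$, the curve $E$ is ordinary at~$p$, and
$n=m(p+1)/(p-1)$.
$$
\begin{array}{c|c|c|c|c|c}
\ p\ & G & E & t & \ m\ & \ n\ \\ \hline
13 & \ \PSL_2(\F_{13})\ & \ y^2=x^3+1\ & \ y^2\circ\pi\ & 6 & 7\\
7 & \PGL_2(\F_7) & y^2=x^3+1 & y^2\circ\pi & 6 & 8\\
5 & \PGL_2(\F_5) & y^2=x^3-x & x^2\circ\pi & 4 & 6
\end{array}
$$

{\bf Theorem 3.}
{\em
There are Galois covers of $\Pr^1$ in characteristic zero, one of
genus~$8$ with group $\PGL_2(\F_7)$ and branching indices $(2,3,8)$,
and one of genus~$6$ with group $\PGL_2(\F_5)$ and branching indices
$(2,4,6)$, on which all Weierstrass points have weight~$1$.
The orbits of Weierstrass points have sizes $168,336$ on the first
curve and $30,60,120$ on the second. Neither curve has a $g^r_d$ with
$\rho<0$.
}

\medskip
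{\em Proof}\/:
Take $\pi$ of degree $p$ with inseparable reduction, and put
$$
\varpi^{p-1}=-b/c,\qquad s=c^m\varpi^{pm}t,\qquad v=\xi^p-\xi,
$$
$$
J=v^m(1+v^{1-p})^n,\qquad \epsilon=v\bigl((1+v^{1-p})^{n/m}-1\bigr).
$$
The function $J$ is invariant under $\PSL_2(\F_p)$ as before, and
visibly under~$B$, hence under~$G$. The proof of Proposition~1 now
replaces the index $m$ at $t=\infty$ by~$n$. It gives a curve of genus
$p+1$ whose reduction is a line with $p+1$ elliptic tails.

The group $U$ again acts freely, with quotient of genus~$2$. The proof
of Proposition~2, with $0\leq j\leq p-2$ in the Vandermonde argument,
gives $V_{\Eb}=(L(pO)\oplus k\,x^p)\,dx/y$. The special points of $\Eb$
are the $p+2$ points of order $2$ or~$p$. They yield
$(p+1)(p+2)p=g^3-g$ distinct Weierstrass points, so all weights are~$1$.
The $\mu_m$-orbits of special points have sizes $3,6$ for $p=7$ and
$1,2,4$ for $p=5$. Multiplying by $p(p+1)$ gives the stated sizes.

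The proof of Theorem~2 applies with $d\leq p$. The only series on $S$
with the required cusps and zero Wronskian is the one spanned by $1$
and~$\xi^p$, for which $\rho=p-3>0$.\Qed

\end{document}
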